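\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[A short proof of arithmetic QUE on the torus]
{A Short Proof of Arithmetic Quantum Unique Ergodicity for Linear Maps of the Multidimensional Torus}
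\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelmer proved that a quantized symplectic automorphism of the torus with distinct eigenvalues is arithmetically quantum uniquely ergodic exactly when it preserves no nonzero rational isotropic subspace. We give a short elementary proof of both directions. It yields his rate of convergence for every value of Planck's constant, and a super-scar for every invariant isotropic subspace. No information on the dimensions of the Hecke eigenspaces is needed, and no estimate for exponential sums.
\end{abstract}
\maketitle

\section*{Introduction}

Linear symplectic maps of the torus are among the few models of quantum chaos for which equidistribution of individual eigenfunctions can be decided. Once their arithmetic symmetries are taken into account, the answer is given by a criterion of Kelmer \cite{K}. The purpose of this paper is to prove that criterion by a much shorter route.

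\subsection*{Quantum cat maps}
The model of Hannay and Berry \cite{HB}, in its $2d$-dimensional form, attaches to each integer $N\geq1$ (the inverse of Planck's constant) the space $\calH_N=L^2((\Z/N\Z)^d)$. A smooth function $f$ on $\bbT^{2d}=\R^{2d}/\Z^{2d}$ becomes an operator $\Op_N(f)$ on this space. A matrix $A$ in the theta subgroup $\Sp_\theta(2d,\Z)$ becomes a unitary operator $U_N(A)$. One asks whether
\[
\langle\Op_N(f)\psi,\psi\rangle\longrightarrow\int_{\bbT^{2d}}f\qquad(N\to\infty)
\]
for normalized eigenfunctions $\psi$ of $U_N(A)$. This can fail along subsequences even for hyperbolic $A$ with $d=1$ \cite{FND}.

\subsection*{Arithmetic symmetries}
For $d=1$, Kurlberg and Rudnick \cite{KR} found a commutative group of symmetries of $U_N(A)$, the Hecke operators. They proved the convergence above, with error $O(N^{-1/4+\epsilon})$, for the joint eigenfunctions. In any dimension, $A$ is called \emph{arithmetically QUE} if the convergence holds for all smooth $f$ and all sequences of such Hecke eigenfunctions.

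For prime $N$, stronger error terms follow from the Riemann hypothesis over finite fields, see \cite{GH1,GH2} and \cite[\S4]{K}. More recent work in higher dimensions dispenses with the Hecke operators but restricts $N$, either to a set of density one \cite{KORS} or to powers of a suitable prime \cite{BS}. For general $d$ and unrestricted $N$, the only proof we know of is the one in \cite{K}.

\subsection*{Results}
Throughout, $A\in\Sp_\theta(2d,\Z)$ has distinct eigenvalues, and implied constants may depend on $A$. We prove the following three statements, which are theorems 1--3 of \cite{K}.

Given an $A$-invariant isotropic subspace $E_0\subseteq\Q^{2d}$, put
\[
X_0=\left\{x\in\bbT^{2d}\;:\;n\cdot x\equiv\tfrac12\,n_1\cdot n_2\ (\mathrm{mod}\ 1)\text{ for all }n\in E_0\cap\Z^{2d}\right\},
\]
where $n=(n_1,n_2)$ with $n_i\in\Z^d$. This is a translate of a subtorus of codimension $\dim E_0$.

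\begin{thm}\label{tSCAR}
For every such $E_0$ there are Hecke eigenfunctions $\psi^{(p)}\in\calH_p$, indexed by the large primes, for which the distributions $f\mapsto\langle\Op_p(f)\psi^{(p)},\psi^{(p)}\rangle$ tend to the Lebesgue probability measure of $X_0$.
\end{thm}

These super-scars are the only obstruction.

\begin{thm}\label{tQUE}
The matrix $A$ is arithmetically QUE if and only if $\Q^{2d}$ has no nonzero $A$-invariant isotropic subspace.
\end{thm}

Suppose there is no such subspace. Then every invariant subspace $E$ is symplectic, since $E\cap E^\perp$ is invariant and isotropic. Let $E_n$ be the smallest invariant subspace containing $n$, and write $\dim E_n=2d_n$. For nonconstant $f$, let $d(f)$ be the least value of $d_n$ over all $n\neq0$ with $\hat f(n)\neq0$.

\begin{thm}\label{tRATE}
If $A$ has no nonzero invariant rational isotropic subspace, then for all nonconstant $f\in C^\infty(\bbT^{2d})$, all $N$, and all Hecke eigenfunctions $\psi\in\calH_N$,
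\[
\Big|\langle\Op_N(f)\psi,\psi\rangle-\int_{\bbT^{2d}}f\Big|\ll_{f,\epsilon}N^{-d(f)/4+\epsilon}.
\]
\end{thm}

Theorem \ref{tQUE} follows from the other two: theorem \ref{tRATE} gives sufficiency, and theorem \ref{tSCAR} gives necessity because $X_0\neq\bbT^{2d}$ when $E_0\neq0$.

\begin{rem}
The paper \cite{K} also computes the quantum variance for prime $N$. That is a separate result, and it is not treated here.
\end{rem}

\subsection*{Comparison with earlier proofs}
From \cite{KR} and \cite{K} we keep the idea of averaging an elementary operator over Hecke translates, the resulting equation $\beta_1+\beta_2=\beta_3+\beta_4$, and its factorization \cite[lemma 15]{KR}. In \cite{K} the averaged operator is estimated through a fourth moment on an auxiliary subspace of $\calH_N$. This requires trace bounds for the propagators, the order of the Hecke group, and the dimensions of its eigenspaces. The necessary counts are done separately at split, inert, ramified and dyadic primes. Two changes remove all of this.

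First, we replace the fourth moment by a Bessel inequality on a symplectic sublattice, valid for \emph{every} state (lemma \ref{lBESSEL}). For the full lattice it reduces to Parseval's identity, and the operator in its proof is then a multiple of the flip on $\calH_N\otimes\calH_N$. These facts are familiar in quantum information theory, cf.\ \cite{GNW}. Frequencies lying in a proper invariant subspace are handled differently, by a tensor factorization, in \cite[\S6]{KORS}.

Second, we average over only a part of the Hecke group. It is parametrized by the Cayley transform, a classical device that also appears in the formulas of \cite{GH2,K}. We choose it so that $\beta_1+\beta_2$ is always twice a unit (lemma \ref{lHALF}). The counting problem then becomes the congruence $ab\equiv0$, for all $N$ at once.

In \cite{K}, theorem \ref{tSCAR} is obtained from explicit eigenfunctions and Weil's bound. We work instead in the subspace fixed by the elementary operators coming from $E_0$. This subspace appears in \cite[\S5.3]{K}, following an observation of Nonnenmacher, where it gives a second construction for maximal $E_0$. A variance argument on it is used in \cite{K2} for perturbed hyperbolic maps. Our proof is a version of that argument, with Cayley transforms in place of time averages.

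\subsection*{Outline}
Section \ref{sQUANT} recalls the model, and section \ref{sHECKE} defines the Hecke operators and selects those we use. Theorem \ref{tRATE} is proved in section \ref{sAQUE} and theorem \ref{tSCAR} in section \ref{sSCAR}. The appendix counts solutions of $ab\equiv0$. Beyond basic algebra we use only the Stone--von Neumann theorem, factorization of ideals in number fields, and the bound $\tau(N)\ll_\epsilon N^\epsilon$ for the number of divisors.

\section{Quantization on the Torus}\label{sQUANT}

\subsection{Observables}
Frequencies $n=(n_1,n_2)\in\Z^{2d}$ are row vectors, with matrices acting on the right. The symplectic form is $\omega(m,n)=m_1\cdot n_2-m_2\cdot n_1$. Write $e_N(t)=e^{2\pi it/N}$, and let $M=N$ for odd $N$ and $M=2N$ for even $N$. The elementary operators on $\calH_N$ (denoted $\tilde T_N$ in \cite{K}) are
\[
T(n)\psi(y)=e_{2N}\big((1+N^2)\,n_1\cdot n_2\big)\,e_N(n_2\cdot y)\,\psi(y+n_1).
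\]
For $f(x)=\sum_n\hat f(n)e^{2\pi i n\cdot x}$ one sets
\begin{equation}\label{eOP}
\Op_N(f)=\sum_{n\in\Z^{2d}}(-1)^{Nn_1\cdot n_2}\hat f(n)\,T(n).
\end{equation}
It is immediate from the definition that $T(n)$ is unitary and depends only on $n$ modulo $M$. Up to sign, it depends only on $n$ modulo $N$. Moreover $T(n)^*=T(-n)$, and
\begin{gather}
T(m)T(n)=e_{2N}\big((1+N^2)\,\omega(m,n)\big)\,T(m+n),\label{eMULT}\\
\Tr T(n)=0\quad\text{unless } n\equiv0\pmod N.\label{eTR}
\end{gather}
Thus a set of representatives modulo $N$ gives $N^{2d}$ mutually orthogonal operators, and these span all operators on $\calH_N$. For a unit vector $\psi$ we write
\[
W(n)=W_\psi(n)=\langle T(n)\psi,\psi\rangle .
\]

\subsection{Maps}
By the Stone--von Neumann theorem, for each $B\in\Sp(2d,\Z/M\Z)$ there is a unitary operator $U_N(B)$, unique up to a phase, with
\begin{equation}\label{eEG}
U_N(B)^{-1}T(n)U_N(B)=T(nB)\qquad(n\in\Z^{2d}).
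\end{equation}
This defines the propagators, and the phases will play no role. The group $\Sp_\theta(2d,\Z)$ consists of the integral symplectic matrices that preserve $n_1\cdot n_2$ modulo $2$.

The next lemma is needed only to construct scars. Its proof is the averaging argument of \cite[\S1.2.2]{K}.

\begin{lem}\label{lCOM}
If $N$ is odd and $B,B'\in\Sp(2d,\Z/N\Z)$ commute, then so do $U_N(B)$ and $U_N(B')$.
\end{lem}
\begin{proof}
With $U=U_N(B)$, consider
\[
\Phi=\sum_{m\bmod N}T(m)T(-mB)=\Big(\sum_{m\bmod N}T(m)U^{-1}T(m)^{-1}\Big)U.
\]
The operator in brackets commutes with every $T(k)$, so it is a scalar. It is nonzero because $\Tr\Phi=N^d\,\#\{m:mB=m\}>0$. Conjugation by $U_N(B')$ permutes the terms of the first sum, hence fixes $\Phi$ and $U$.
\end{proof}

\section{Hecke Symmetries}\label{sHECKE}

\subsection{Hecke operators}
The ring $\calD=\Z[A]$ contains $A^{-1}$, by the Cayley--Hamilton theorem. Taking adjoints with respect to $\omega$ is therefore an automorphism $\beta\mapsto\beta^*$ of $\calD$, with $A^*=A^{-1}$. An element of $\calD/M\calD$ satisfying $\beta\beta^*=1$ acts as a symplectic matrix modulo $M$. The following definition is that of \cite[\S2]{K}.

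\begin{defn}
Let $C_A(N)$ be the group of $\beta\in\calD/M\calD$ such that $\beta\beta^*=1$ and, when $N$ is even, $\beta\equiv\pm1\pmod4$. The \emph{Hecke operators} are the $U_N(\beta)$ with $\beta\in C_A(N)$. A \emph{Hecke eigenfunction} is a unit vector that is an eigenvector of $U_N(A)$ and of all Hecke operators.
\end{defn}

By \eqref{eEG}, every Hecke eigenfunction satisfies
\begin{equation}\label{eINV}
W(n\beta)=W(n)\qquad(\beta\in C_A(N)).
\end{equation}
No other property of these functions enters the proof of theorem \ref{tRATE}.

\subsection{The Cayley transform}\label{sCAYLEY}
Let $E$ be an invariant symplectic subspace of dimension $2g$. In a complex eigenbasis for $A|_E$, each vector pairs nontrivially with some other one, which must have the inverse eigenvalue. So the eigenvalues form $g$ pairs $\lambda\neq\lambda^{-1}$. Consequently $(A-A^{-1})|_E$ is invertible, and $(A+A^{-1})|_E$ is diagonalizable with exactly $g$ distinct eigenvalues. Put
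\[
\calS=\Z[A+A^{-1}],\qquad\delta=2(A-A^{-1}).
\]
Taking $E=\Q^{2d}$, we see that $\calS$ has rank $d$ and that $\delta$ is invertible over $\Q$. The involution fixes $\calS$ pointwise, $\delta^*=-\delta$, and $\delta^2\in4\calS$.

Let $x\in\calS/M\calS$ be such that $1-\delta^2x^2$ is a unit. Then $1\pm\delta x$ are units of $\calD/M\calD$, and we define
\[
\beta_x=\frac{1+\delta x}{1-\delta x}=1+\frac{2\delta x}{1-\delta x}.
\]
The first expression shows that $\beta_x\beta_x^*=1$, and the second that $\beta_x\equiv1\pmod 4$. Hence $\beta_x\in C_A(N)$. For two such elements,
\begin{equation}\label{eCAYLEY}
\beta_x-\beta_y=\frac{2\delta(x-y)}{(1-\delta x)(1-\delta y)},\qquad
\beta_x+\beta_y=\frac{2(1-\delta^2xy)}{(1-\delta x)(1-\delta y)}.
\end{equation}

\begin{lem}\label{lHALF}
There is a set $Y\subseteq\calS/M\calS$ with $|Y|\geq M^d\tau(M)^{-2d}$ such that $1-\delta^2xy$ is a unit for all $x,y\in Y$, including $x=y$.
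\end{lem}
\begin{proof}
Let $k$ be a residue field of $\calS/M\calS$, with $q$ elements. If $\delta^2=0$ in $k$, take $Y_k=k$. Otherwise $q$ is odd, and $x\mapsto1/(\delta^2x)$ is an involution of $k\setminus\{0\}$ with at most two fixed points. In that case let $Y_k$ consist of $0$ and one point from each orbit of size two, so that $|Y_k|\geq(q-1)/2$. In both cases $|Y_k|\geq q/3$, and $\delta^2xy\neq1$ for $x,y\in Y_k$.

Let $Y$ be the set of elements whose image lies in $Y_k$ at every maximal ideal. There are at most $d$ maximal ideals above each of the $s$ primes dividing $M$. By the Chinese remainder theorem $|Y|\geq3^{-ds}M^d$, and $3^s\leq\tau(M)^2$.
\end{proof}

\section{Equidistribution of Hecke Eigenfunctions}\label{sAQUE}

In this section we prove theorem \ref{tRATE}. We pass from smooth observables to a single frequency, from there to a congruence in four variables, and finally count its solutions.

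\subsection{Reduction to a single frequency}
\begin{thm}\label{tELEM}
Let $0\neq n\in\Z^{2d}$ be such that $E_n$ is symplectic. Every Hecke eigenfunction in $\calH_N$ satisfies
\[
|W(n)|\ll_\epsilon\norm{n}^{d_n/2}N^{-d_n/4+\epsilon}.
\]
\end{thm}

Inserting this in \eqref{eOP} gives theorem \ref{tRATE}, because the term $n=0$ equals $\int f$ and $\sum_n|\hat f(n)|\norm{n}^{d/2}$ converges.

\begin{rem}
The corresponding estimate in \cite[\S3.1]{K} has the factor $\norm{n}^{4d^2}$ in place of $\norm{n}^{d_n/2}$.
\end{rem}

For the rest of the section fix $n$, and put
\[
E=E_n,\qquad g=d_n,\qquad L=n\calD,\qquad\calR=\Z[A|_E].
\]
The lattice $L\subseteq\Z^{2d}$ spans $E$ and has basis $n,nA,\ldots,nA^{2g-1}$. The map $r\mapsto nr$ is an additive isomorphism from $\calR$ onto $L$. The involution $*$ descends to $\calR$, where it is the adjoint for the nondegenerate form $\omega|_E$. Since $A$ has distinct eigenvalues, there are only finitely many invariant subspaces. Constants depending on $E$ are therefore bounded in terms of $A$.

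\subsection{A Bessel inequality}
\begin{lem}\label{lBESSEL}
For every unit vector $\psi\in\calH_N$,
\[
\sum_{m\in L/NL}|W(m)|^2\ll\norm{n}^{2g}N^g.
\]
\end{lem}
\begin{proof}
The unitary operator $V(m)=T(m)\otimes T(m)^*$ on $\calH_N\otimes\calH_N$ depends only on $m$ modulo $N$. We have $V(m)^*=V(-m)$ and, by \eqref{eMULT},
\[
V(m)V(k)=e_N(\omega(m,k))\,V(m+k).
\]
The sum to be estimated is the expectation, in the state $\psi\otimes\psi$, of the self-adjoint operator $G=\sum_{m\in L/NL}V(m)$. So it is at most $\norm{G}=\norm{G^2}^{1/2}$. Now
\[
G^2=\sum_{u\in L/NL}V(u)\sum_{m\in L/NL}e_N(\omega(m,u)).
\]
Let $\Omega=(\omega(nA^i,nA^j))_{0\leq i,j<2g}$. This integer matrix is nonsingular because $E$ is symplectic. The inner sum equals $N^{2g}$ if the coordinate vector of $u$ lies in the kernel of $\Omega$ modulo $N$, and it vanishes otherwise. That kernel has the same order as the cokernel modulo $N$, which is at most $|\det\Omega|\ll\norm{n}^{4g}$. Hence $\norm{G^2}\ll\norm{n}^{4g}N^{2g}$.
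\end{proof}

\subsection{Reduction to a congruence}
Take $Y$ from lemma \ref{lHALF}. Let $Q$ be the number of $(x_1,x_2,x_3,x_4)\in Y^4$ such that
\begin{equation}\label{eFOUR}
\beta_{x_1}+\beta_{x_2}=\beta_{x_3}+\beta_{x_4}\quad\text{in }\calR/N\calR.
\end{equation}

\begin{prop}\label{pRED}
Every Hecke eigenfunction satisfies
\[
|W(n)|^4\ll\norm{n}^{2g}N^g\,\frac{Q}{|Y|^4}.
\]
\end{prop}
\begin{proof}
Let $D=|Y|^{-1}\sum_{x\in Y}T(n\beta_x)$, so that $W(n)=\langle D\psi,\psi\rangle$ by \eqref{eINV}. For $m\in L/NL$, let $\rho(m)$ count the pairs $(x,y)\in Y^2$ with $n\beta_x-n\beta_y=m$ in $L/NL$. Expanding $D^*D$ by means of \eqref{eMULT} gives
\[
|W(n)|^2\leq\langle D^*D\psi,\psi\rangle\leq\frac1{|Y|^2}\sum_{m\in L/NL}\rho(m)\,|W(m)|.
\]
Since $L/NL\cong\calR/N\calR$, we have $\sum_m\rho(m)^2=Q$. The Cauchy--Schwarz inequality and lemma \ref{lBESSEL} finish the proof.
\end{proof}

\subsection{Counting solutions}
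\begin{prop}\label{pCOUNT}
We have $Q\ll\tau(N)^gM^{4d}N^{-2g}$.
\end{prop}
\begin{proof}
Consider a solution of \eqref{eFOUR}. Write $b_i$ for the image of $\beta_{x_i}$ in $\calR/N\calR$, and $u=b_1+b_2=b_3+b_4$. From $b_i^*=b_i^{-1}$ we get $u^*b_1b_2=u=u^*b_3b_4$, and so
\[
u^*(b_1-b_3)(b_1-b_4)=u^*(b_3b_4-b_1b_2)=0.
\]
By \eqref{eCAYLEY} and the choice of $Y$, the element $u$ is twice a unit, and hence so is $u^*$. Also $b_i-b_j$ is $2\delta(x_i-x_j)$ times a unit. With $\kappa=8\delta^2\in\calS$, we conclude that
\begin{equation}\label{ePROD}
\kappa(x_1-x_3)(x_1-x_4)=0\quad\text{in }\calR/N\calR.
\end{equation}

By section \ref{sCAYLEY}, the algebra $F=\Q[(A+A^{-1})|_E]$ is a product of number fields of total degree $g$, in which $\kappa|_E$ is invertible. Let $\calO$ be the product of their rings of integers. Restriction to $E$ induces a ring homomorphism
\[
\phi:\calS/M\calS\longrightarrow\calO/N\calO.
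\]
We need two properties of it.
\begin{enumerate}
\item If $z\in\calS$ vanishes in $\calR/N\calR$, then $\phi(z)=0$. Indeed $N^{-1}z|_E$ lies in $F\cap\calR$, and all elements of $\calR$ are integral over $\Z$.
\item The additive maps $z\mapsto\phi(z)$ and $z\mapsto\phi(\kappa z)$ have fibers of size $O(K)$, where $K=M^d/N^g$. Indeed $\calS|_E$ and $(\kappa\calS)|_E$ are subgroups of finite index in $\calO$ that do not depend on $N$, so both images have order $\gg N^g$.
\end{enumerate}

There are at most $M^d$ choices for $x_1$. By \eqref{ePROD} and (1), the elements $\phi(\kappa(x_1-x_3))$ and $\phi(x_1-x_4)$ have product zero. Lemma \ref{lZERO} leaves at most $\tau(N)^gN^g$ possibilities for this pair, and by (2) each of them allows $O(K^2)$ choices of $(x_3,x_4)$.

Finally, suppose $x_2$ and $x_2'$ both complete $(x_1,x_3,x_4)$ to a solution. Then \eqref{eCAYLEY} gives $2\delta(x_2-x_2')=0$ in $\calR/N\calR$. Multiplying by $4\delta$ and using (1), we get $\phi(\kappa x_2)=\phi(\kappa x_2')$. So there are $O(K)$ choices for $x_2$. Altogether $Q\ll M^d\cdot\tau(N)^gN^g\cdot K^3$, as claimed.
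\end{proof}

\begin{proof}[Proof of theorem \ref{tELEM}]
Propositions \ref{pRED} and \ref{pCOUNT}, with the lower bound for $|Y|$ in lemma \ref{lHALF}, give
\[
|W(n)|^4\ll\norm{n}^{2g}\,\tau(M)^{8d}\,\tau(N)^g\,N^{-g}\ll_\epsilon\norm{n}^{2g}N^{-g+\epsilon}.\qedhere
\]
\end{proof}

\section{Super-Scars}\label{sSCAR}

We now prove theorem \ref{tSCAR}. Fix an invariant isotropic subspace $E_0$, put $Z_0=E_0\cap\Z^{2d}$, and let $N=p>2d$ be prime.

\subsection{The limiting measure}
For $m,n\in Z_0$, isotropy says that $m_1\cdot n_2=m_2\cdot n_1$. Hence $n\mapsto(-1)^{n_1\cdot n_2}$ is a character of $Z_0$. Viewing $\bbT^{2d}$ as the dual group of $\Z^{2d}$, the set $X_0$ consists of the extensions of this character. Since $Z_0$ is a direct summand of $\Z^{2d}$, they form a coset of the subtorus annihilating $Z_0$. The Lebesgue probability measure $\mu$ on $X_0$ is therefore given by
\begin{equation}\label{eMU}
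\int f\,d\mu=\sum_{n\in Z_0}(-1)^{n_1\cdot n_2}\hat f(n).
\end{equation}

\subsection{Eigenfunctions in the fixed subspace}
Let $\calV_p\subseteq\calH_p$ be the space of vectors fixed by $T(m)$ for all $m\in Z_0$.

\begin{prop}\label{pVAR}
The space $\calV_p$ is nonzero and has an orthonormal basis $\psi_1,\ldots,\psi_h$ of Hecke eigenfunctions. For each $n\in\Z^{2d}\setminus Z_0$ and all $p$ large in terms of $n$, any such basis satisfies
\[
\frac1h\sum_{j=1}^h|W_{\psi_j}(n)|^2\leq\frac1{p-2d}.
\]
\end{prop}
\begin{proof}
Let $\bar Z$ be the image of $Z_0$ in $\F_p^{2d}$. By \eqref{eMULT} and isotropy, $m\mapsto T(m)$ is a representation of $\bar Z$. So $\Pi=|\bar Z|^{-1}\sum_{m\in\bar Z}T(m)$ is the orthogonal projection onto $\calV_p$. By \eqref{eMULT} and \eqref{eTR},
\begin{equation}\label{ePI}
h=\Tr\Pi=p^d/|\bar Z|>0,\qquad\Tr(T(k)\Pi)=0\quad\text{for }k\notin\bar Z.
\end{equation}
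Every unit of $\calD/p\calD$ permutes $\bar Z$, so the Hecke operators commute with $\Pi$. They commute with one another by lemma \ref{lCOM}, and $U_p(A)$ is among them. This gives the required basis.

Let $n\notin Z_0$. Since $\delta$ is invertible over $\Q$ and preserves $E_0$, the class of $n\delta$ in the free abelian group $\Z^{2d}/Z_0$ is nonzero. Hence $n\delta\notin\bar Z$ for large $p$. Let $J$ be the set of scalars $x\in\F_p$ for which $1-\delta^2x^2$ is a unit of $\calS/p\calS$. Each of the at most $d$ residue fields excludes at most two scalars, so $|J|\geq p-2d$. For distinct $x,y\in J$, formula \eqref{eCAYLEY} shows that $\beta_x-\beta_y$ is $\delta$ times a unit. Thus $n\beta_x-n\beta_y\notin\bar Z$.

Put $D=|J|^{-1}\sum_{x\in J}T(n\beta_x)$. By \eqref{ePI}, only the terms with $x=y$ contribute to $\Tr(D^*D\Pi)$. Using \eqref{eINV}, we obtain
\[
\sum_j|W_{\psi_j}(n)|^2\leq\sum_j\norm{D\psi_j}^2=\Tr(D^*D\Pi)=\frac h{|J|}.\qedhere
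\]
\end{proof}

\subsection{Proof of theorem \ref{tSCAR}}
For a unit vector $\psi$ put
\[
\sigma(\psi)=\sum_{n\notin Z_0}2^{-\norm{n}}|W_\psi(n)|^2.
\]
Since $|W_\psi(n)|\leq1$, proposition \ref{pVAR} and dominated convergence show that $h^{-1}\sum_j\sigma(\psi_j)\to0$ as $p\to\infty$. Let $\psi^{(p)}$ be a basis vector for which $\sigma$ is smallest. Then $W_{\psi^{(p)}}(n)\to0$ for every $n\notin Z_0$. For $n\in Z_0$ we have $W_{\psi^{(p)}}(n)=1$, because $\psi^{(p)}\in\calV_p$. As $p$ is odd and $\sum_n|\hat f(n)|<\infty$, formulas \eqref{eOP} and \eqref{eMU} give $\langle\Op_p(f)\psi^{(p)},\psi^{(p)}\rangle\to\int f\,d\mu$ for every smooth $f$.\qed

\appendix
\section{Zero Divisors in Quotient Rings}

\begin{lem}\label{lZERO}
Let $\calO$ be a product of rings of integers of number fields of total degree $g$. The equation $ab=0$ has at most $\tau(N)^gN^g$ solutions in $(\calO/N\calO)^2$.
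\end{lem}
\begin{proof}
Sort the solutions by the ideal $I$ of $\calO/N\calO$ generated by $a$. There are at most $|I|$ choices for $a$. Multiplication by $a$ has image $I$, so there are then $N^g/|I|$ choices for $b$. Each ideal thus accounts for at most $N^g$ solutions.

The ideals of $\calO/N\calO$ correspond to the divisors of $N\calO$. If $p\calO=\prod_i\mathfrak p_i^{e_i}$, then $\sum_ie_i\leq g$, so $p^k\calO$ has $\prod_i(ke_i+1)\leq(k+1)^g$ divisors. Multiplying over the prime powers exactly dividing $N$, we find at most $\tau(N)^g$ ideals.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
S.~Bhakta and I.~E.~Shparlinski, \emph{On the equidistribution of eigenfunctions of higher dimensional cat maps modulo prime powers}, preprint 2026, arXiv:2611.13720.

\bibitem{FND}
F.~Faure, S.~Nonnenmacher and S.~De Bi\`evre, \emph{Scarred eigenstates for quantum cat maps of minimal periods}, Comm. Math. Phys. \textbf{239} (2003), 449--492.

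\bibitem{GNW}
D.~Gross, S.~Nezami and M.~Walter, \emph{Schur--Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations}, arXiv:1712.08628.

\bibitem{GH1}
S.~Gurevich and R.~Hadani, \emph{The higher-dimensional Rudnick--Kurlberg conjecture}, arXiv:math-ph/0409031.

\bibitem{GH2}
S.~Gurevich and R.~Hadani, \emph{Notes on the self-reducibility of the Weil representation and higher-dimensional quantum chaos}, arXiv:0708.0755.

\bibitem{HB}
J.~H.~Hannay and M.~V.~Berry, \emph{Quantization of linear maps on a torus---Fresnel diffraction by a periodic grating}, Phys. D \textbf{1} (1980), 267--290.

\bibitem{K}
D.~Kelmer, \emph{Arithmetic quantum unique ergodicity for symplectic linear maps of the multidimensional torus}, Ann. of Math. \textbf{171} (2010), 815--879. Section numbers refer to arXiv:math-ph/0510079.

\bibitem{K2}
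D.~Kelmer, \emph{Scarring on invariant manifolds for perturbed quantized hyperbolic toral automorphisms}, Comm. Math. Phys. \textbf{276} (2007), 381--395.

\bibitem{KORS}
P.~Kurlberg, A.~Ostafe, Z.~Rudnick and I.~E.~Shparlinski, \emph{On quantum ergodicity for higher dimensional cat maps}, arXiv:2411.05997.

\bibitem{KR}
P.~Kurlberg and Z.~Rudnick, \emph{Hecke theory and equidistribution for the quantization of linear maps of the torus}, Duke Math. J. \textbf{103} (2000), 47--77.

\end{thebibliography}
\end{document}
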